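\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Quadratic $\ell$-adic sheaves and sums of four squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Takeuchi's theorem that the compactly supported
cohomology of an isogeneous quadratic sheaf of degree $p^{2r}$ is concentrated
in the middle degree and is free of rank $p^r$. A linear change of variables,
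coming from a sum of four squares, computes the eighth tensor power of the
cohomology. The argument is uniform in the dimension, the characteristic and
the coefficient ring.

The same computation shows that the cohomology is irreducible under the
Heisenberg group, and it gives the Frobenius eigenvalues up to roots of unity.
\end{abstract}

\section{Introduction}

The size of a quadratic Gauss sum is usually found by multiplying it by its
complex conjugate. One can also find it by taking the eighth power. Let $M$ be
a finite abelian group killed by $n$, and let $Q\colon M\to\mathbb{C}^\times$
be a function such that $B_Q(x,y)=Q(x+y)/Q(x)Q(y)$ is a perfect pairing. Put
$P(x)=Q(x_1)\cdots Q(x_4)$ for $x\in M^4$. An expression of $n-1$ as a sum of
four squares gives an integral $4\times4$ matrix $J$ with
${}^tJJ\equiv-1\bmod n$. Then $L(y)=P(y)P(Jy)$ is a character of $M^4$, and
\[
\Bigl(\sum_{x\in M}Q(x)\Bigr)^8=\sum_{x,y\in M^4}P(x+y)P(Jy)
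=\sum_{x\in M^4}P(x)\sum_{y\in M^4}B_P(x,y)L(y).
\]
The inner sum is $|M|^4$ for one value of $x$ and is zero for the others. In
this paper we carry out this calculation for sheaves.

Let $k$ be a perfect field of characteristic $p>0$, and let $U$ be the
perfection of a connected commutative unipotent algebraic group of dimension
$d$ over $k$. Takeuchi \cite{Ta} introduced the counterparts of $Q$ on $U$,
called quadratic sheaves; see Definition \ref{quad}. Their coefficient ring
$\Lambda$ is either $\Ql$, with $\ell\neq p$, or a noetherian strictly local
ring killed by an integer prime to $p$. His main theorem
\cite[Theorems 1.1 and 4.2]{Ta} is the following.

\begin{thm}[Theorem \ref{main}]\label{intro1}
Let $\cQ$ be an isogeneous quadratic $\Lambda$-sheaf on $U$. Its degree is
$p^{2r}$ for an integer $r\geq0$. We have $H^i_c(U_{\bar k},\cQ)=0$ for
$i\neq d$, and the $\Lambda$-module $H^d_c(U_{\bar k},\cQ)$ is free of rank
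$p^r$.
\end{thm}

If $N$ is the degree of $\cQ$, the calculation above becomes an isomorphism
\begin{equation}\label{eighth}
R\Gamma_c(U_{\bar k},\cQ)^{\otimes^L8}\cong\Lambda^{\oplus N^4}[-8d],
\end{equation}
and every assertion of the theorem can be read off from it. The summands on the
right are indexed by points of $U^4$. By following how they are permuted, we
also recover the result \cite[Theorem 1.3]{Ta} on the Heisenberg group $H$ of
$\cQ$, whose definition is recalled in Subsection \ref{secH}.

\begin{thm}[Theorem \ref{irr}]\label{intro2}
If $\Lambda=\Ql$ and $\cQ$ is isogeneous, then $H$ acts irreducibly on
$H^d_c(U_{\bar k},\cQ)$.
\end{thm}

The only earlier proof of Theorem \ref{intro1} that we know is the one in
\cite{Ta}, which is an induction on $d$. The case $d=1$ uses a classification
of symmetric bimultiplicative sheaves, Swan conductors and the
Grothendieck--Ogg--Shafarevich formula, with a separate construction by Witt
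vectors for $p=2$. The inductive step has two cases, and it uses descent of
quadratic sheaves and the exactness of duality for unipotent groups. None of
these is needed here. We use the four-square theorem and the formal properties
of $Rf_!$ listed in Subsection \ref{formal}. Likewise, Theorem \ref{intro2} is
obtained without descending $\cQ$ to a non-degenerate sheaf
\cite[Theorem 1.4]{Ta} and without the Stone--von Neumann theorem.

Both ingredients of our argument have precedents. The use of $J$ is Zarhin's
quaternion trick, by which he constructed a principal polarization on
$(X\times X^t)^4$ for an abelian variety $X$ (\cite{Za1}; see also
\cite[\S4]{Za2}). The same identity underlies the classical fact that $8$ kills
the Witt group of a field in which $-1$ is a sum of four squares. Pushing a
sheaf forward along a projection on whose fibers it is multiplicative is the
method of Arote and Deshpande \cite[\S4]{AD}. They computed the cohomology of a
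bimultiplicative $\Ql$-sheaf on a product $U_1\times U_2$ and proved that it is
irreducible under a Heisenberg group. Our contribution is to observe that
Zarhin's trick supplies such a projection for the eighth external power of any
quadratic sheaf.

The paper is arranged as follows. Section \ref{secpre} contains the facts on
cohomology that we use. Section \ref{secquad} recalls quadratic sheaves and
constructs $J$. Theorem \ref{intro1} is proved in Section \ref{secmain}.
Section \ref{secapp} treats the Heisenberg group and the Frobenius eigenvalues.

\section*{Conventions and notation}

We keep $p$, $k$ and $\Lambda$ as above, and $\bar k$ is an algebraic closure
of $k$. The ring $\Lambda$ is local, with maximal ideal $\mathfrak m$ (possibly
zero), and $p\in\Lambda^\times$.

\begin{itemize}
\item A \emph{perfect unipotent commutative group} is the perfection of a
connected smooth commutative unipotent algebraic group over $k$. It is killed
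by a power of $p$, and as a scheme it is the perfection of an affine space
\cite[IV, \S4]{DG}. Throughout, $U$ is such a group, $d=\dim U$, and $n$ is a
power of $p$ that kills $U$.
\item Perfection does not change the \'etale site, so we apply the usual
formalism of \'etale cohomology to perfections of affine schemes of finite
type.
\item An \emph{invertible sheaf} is a $\Lambda$-local system of rank one. If
$\cF$ is an invertible sheaf on $X$ and $x\in X(T)$, then $\cF(x)$ is the
isomorphism class of $x^\ast\cF$. Such classes form an abelian group under
$\otimes$, written multiplicatively. A formula with free variables
$x,y,\dots$ is asserted for all $T$-valued points, or equivalently for the
universal ones.
\end{itemize}

\section{Preliminaries}\label{secpre}

\subsection{Cohomology with compact supports}\label{formal}

Let $f\colon X\to Y$ be a morphism between perfections of affine
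$\bar k$-schemes of finite type, and let $\cF$ and $\cG$ be invertible sheaves
on $X$ and $Y$. We use the following standard facts
(\cite[XVII, \S5, and XVIII]{SGA4}; see \cite[1.1]{De} for $\Ql$).

\begin{enumerate}
\item[(a)] The complex $Rf_!\cF$ is bounded and constructible, and its
formation commutes with base change. We have
$R\Gamma_c(X,\cF)\cong R\Gamma_c(Y,Rf_!\cF)$ and
$Rf_!(f^\ast\cG\otimes\cF)\cong\cG\otimes Rf_!\cF$.
\item[(b)] There is a functorial K\"unneth isomorphism
\[
R\Gamma_c(X,\cF)\otimes^L R\Gamma_c(Y,\cG)\cong
R\Gamma_c(X\times Y,\cF\boxtimes\cG).
\]
\item[(c)] $R\Gamma_c(X,\cF)$ is represented by a bounded complex of finite
free $\Lambda$-modules.
\item[(d)] $R\Gamma_c(\mathbb{A}^d_{\bar k},\Lambda)\cong\Lambda(-d)[-2d]$.
\end{enumerate}

\subsection{Multiplicative sheaves}

An invertible sheaf $\cL$ on $U$ is \emph{multiplicative} if
$\cL(x+y)=\cL(x)\cL(y)$. In that case $\cL(0)=1$ and $\cL(x)^n=\cL(nx)=1$. The
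next lemma is the well-known orthogonality relation
(cf.~\cite[Lemma 9.4]{Bo}). We include a proof valid for all our coefficient
rings.

\begin{lm}\label{orth}
Let $k=\bar k$ and let $\cL$ be a multiplicative sheaf on $U$. Then
$R\Gamma_c(U,\cL)$ is isomorphic to $\Lambda[-2d]$ if $\cL$ is trivial, and is
zero otherwise.
\end{lm}

\begin{proof}
The first case is (d). Suppose that the monodromy character
$\pi_1(U)\to\Lambda^\times$ of $\cL$ takes a value $\zeta\neq1$. Since
$\zeta^n=1$, the element $1+\zeta+\dots+\zeta^{n-1}$ kills $\zeta-1$, so it is
not a unit. As $n$ is a unit, this forces
$\zeta\not\equiv1\bmod\mathfrak m$. Thus $\zeta-1$ is a unit.

The automorphism $(x,y)\mapsto(x,x+y)$ of $U\times U$ commutes with
$\mathrm{pr}_1$ and pulls $\mathrm{pr}_2^\ast\cL$ back to $\cL\boxtimes\cL$.
Applying $R^i\mathrm{pr}_{1!}$ and (a), we see that the constant sheaf on $U$
with value $E=H^i_c(U,\cL)$ is isomorphic to $\cL\otimes_\Lambda E$. Hence
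$\zeta-1$ kills $E$, and $E=0$.
\end{proof}

\section{Quadratic sheaves: definitions and the four-square lemma}
\label{secquad}

Multiplicative sheaves on $U$ are parametrized by the dual group $U^\ast$,
which is again a perfect unipotent commutative group
(\cite[Proposition 1.2.1]{Beg}; cf.~\cite[Lemma 7.3]{Bo}). In particular,
$U^\ast(\bar k)$ is the group of isomorphism classes of multiplicative sheaves
on $U_{\bar k}$. For Theorem \ref{intro1}, the dual group serves only to
formulate the hypothesis.

\begin{df}[{\cite[Definition 3.1]{Ta}}]\label{quad}
Let $\cQ$ be an invertible sheaf on $U$. Define an invertible sheaf $\cB_\cQ$
on $U\times U$ by
\[
\cQ(x+y)=\cQ(x)\,\cQ(y)\,\cB_\cQ(x,y).
\]
\begin{enumerate}
\item We call $\cQ$ \emph{quadratic} if
$\cB_\cQ(x,y+y')=\cB_\cQ(x,y)\,\cB_\cQ(x,y')$. By symmetry, the same then holds
in the first variable.
\item We call a quadratic sheaf $\cQ$ \emph{isogeneous of degree $N$} if the
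homomorphism $l_\cQ\colon U\to U^\ast$, $x\mapsto\cB_\cQ(x,-)$, is finite
\'etale of degree $N$.
\end{enumerate}
\end{df}

If $\cQ$ is isogeneous of degree $N$, each geometric fiber of $l_\cQ$ has $N$
points. In other words:
\begin{enumerate}
\item[$(\ast)$] Every multiplicative sheaf on $U_{\bar k}$ is isomorphic to
$\cB_\cQ(a,-)$ for exactly $N$ points $a\in U(\bar k)$.
\end{enumerate}
Being the order of a subgroup of $U(\bar k)$, the number $N$ is a power of $p$.

\begin{lm}\label{four}
Let $\cQ$ be a quadratic sheaf on $U$, and put $\cP=\cQ^{\boxtimes4}$. There is
an automorphism $J$ of the group $U^4$ such that $\cP\otimes J^\ast\cP$ is
multiplicative.
\end{lm}

\begin{proof}
By Lagrange's theorem, $n-1=a^2+b^2+c^2+e^2$ for some integers $a,b,c,e$. The
matrix
\[
J=\begin{pmatrix}
a&-b&-c&-e\\ b&a&-e&c\\ c&e&a&-b\\ e&-c&b&a
\end{pmatrix}
\]
satisfies ${}^tJJ=J\,{}^tJ=(n-1)I_4$. It therefore defines an automorphism of
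$U^4$, with inverse $-{}^tJ$. We have
$\cB_\cP(x,y)=\prod_i\cB_\cQ(x_i,y_i)$. Since $\cB_\cQ$ is multiplicative in
each variable, it is killed by $n$, and
\[
\cB_\cP(Jx,Jy)=\prod_{i,j,m}\cB_\cQ(x_j,y_m)^{J_{ij}J_{im}}
=\prod_j\cB_\cQ(x_j,y_j)^{n-1}=\cB_\cP(x,y)^{-1}.
\]
So $\cB_{\cP\otimes J^\ast\cP}$ is trivial, which is the assertion.
\end{proof}

\section{Computation of $H^i_c(U_{\bar k},\cQ)$}\label{secmain}

\begin{thm}\label{main}
Let $\cQ$ be a quadratic $\Lambda$-sheaf on $U$ that is isogeneous of degree
$N$. Then $N=p^{2r}$ for an integer $r\geq0$, and
\[
R\Gamma_c(U_{\bar k},\cQ)\cong\Lambda^{\oplus p^r}[-d].
\]
\end{thm}

We may assume that $k=\bar k$. Take $\cP$ and $J$ as in Lemma \ref{four}, and
consider
\[
f\colon U^8=U^4\times U^4\longrightarrow U^4,\qquad f(u,v)=u-J^{-1}v.
\]

\begin{lm}\label{fibers}
There is a set $S\subset U^4(k)$ of $N^4$ points such that
$Rf_!\cQ^{\boxtimes8}$ vanishes outside $S$ and has stalk $\Lambda[-8d]$ at
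each point of $S$.
\end{lm}

\begin{proof}
The sheaf $\cL=\cP\otimes J^\ast\cP$ is multiplicative. Hence
$\cL(y)=\prod_{i=1}^4\cL_i(y_i)$, where the multiplicative sheaf $\cL_i$ on $U$
is the restriction of $\cL$ to the $i$-th axis.

Fix $x\in U^4(k)$. The map $y\mapsto(x+y,Jy)$ identifies $U^4$ with
$f^{-1}(x)$. Since $k=\bar k$, we have $\cP(x)=1$, and the restriction of
$\cQ^{\boxtimes8}=\cP\boxtimes\cP$ to this fiber is
\[
\cP(x+y)\,\cP(Jy)=\cB_\cP(x,y)\,\cL(y)
=\prod_{i=1}^4\cB_\cQ(x_i,y_i)\,\cL_i(y_i).
\]
This sheaf is multiplicative in $y$. Restricting to the axes, we see that it is
trivial if and only if $\cB_\cQ(x_i,-)\cong\cL_i^{-1}$ for all $i$. By
$(\ast)$, the set $S$ of such $x$ has $N^4$ elements.

By base change and Lemma \ref{orth}, applied to $U^4$, the stalk of
$Rf_!\cQ^{\boxtimes8}$ at $x$ is $\Lambda[-8d]$ if $x\in S$ and is zero
otherwise. A constructible sheaf on $U^4\setminus S$ that vanishes at all
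closed points is zero, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (b), (a) and Lemma \ref{fibers},
\[
R\Gamma_c(U,\cQ)^{\otimes^L8}\cong R\Gamma_c(U^8,\cQ^{\boxtimes8})
\cong\bigoplus_{x\in S}(Rf_!\cQ^{\boxtimes8})_x
\cong\Lambda^{\oplus N^4}[-8d].
\]
This is \eqref{eighth}. By (c), we can represent $R\Gamma_c(U,\cQ)$ by a
bounded complex $E^\bullet$ of finite free modules. After splitting off
summands $[\Lambda\xrightarrow{\sim}\Lambda]$, we may assume that its
differentials vanish modulo $\mathfrak m$. Let $b_i$ be the rank of $E^i$.
Applying $-\otimes^L\Lambda/\mathfrak m$ to \eqref{eighth} and taking
Poincar\'e polynomials, we get
\[
\Bigl(\sum_ib_it^i\Bigr)^8=N^4t^{8d}.
\]
The terms of lowest and highest degree show that $b_i=0$ for $i\neq d$ and that
$b_d^2=N$. Since $N$ is a power of $p$, so is $b_d$.
\end{proof}

\section{Actions of the Heisenberg group and of Frobenius}\label{secapp}

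In this section $\Lambda=\Ql$, the quadratic sheaf $\cQ$ is isogeneous of
degree $N$, and $V=H^d_c(U_{\bar k},\cQ)$. We have shown that
$(\dim V)^2=N$, and we have obtained a decomposition into lines
\begin{equation}\label{lines}
V^{\otimes8}\cong\bigoplus_{x\in S}D_x,\qquad
D_x=H^{8d}_c(f^{-1}(x),\cQ^{\boxtimes8}),
\end{equation}
where $S\subset U^4(\bar k)$ and $f^{-1}(x)$ is the geometric fiber.

We also note that $\cQ$ has finite order. Indeed,
$\cQ(0)=\cB_\cQ(0,0)^{-1}=1$, and induction on $m$ gives
$\cQ(mx)=\cQ(x)^m\,\cB_\cQ(x,x)^{m(m-1)/2}$. For $m=2n$ this says that
$\cQ^{\otimes2n}$ is trivial.

\subsection{Irreducibility of $H^d_c(U_{\bar k},\cQ)$}\label{secH}

We recall the construction of $H$ from \cite[\S5.1]{Ta}. Let
$\pi\colon C\to U$ be the connected cyclic covering cut out by the monodromy
character of $\cQ$, and let $A$ be its Galois group. Then $\cQ$ is the summand
of $\pi_\ast\Ql$ on which $A$ acts through a certain faithful character $\psi$.
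Since $\cQ(0)=1$, the scheme $C$ has a $k$-point and is geometrically
connected. We extend scalars so that $k=\bar k$, and put
\[
H=\operatorname{Aut}(C/U^\ast),\qquad K=(\ker l_\cQ)(k),
\]
where $C$ maps to $U^\ast$ by $l_\cQ\circ\pi$.

For $a\in K$, the translation $t_a$ of $U$ satisfies $t_a^\ast\cQ\cong\cQ$. As
$\psi$ is faithful, the $A$-torsors $t_a^\ast C$ and $C$ are isomorphic. So
$t_a$ has $|A|$ lifts to $C$, all commuting with $A$. This produces $|A|N$
elements of $H$. There are no others, because $C$ is connected and has degree
$|A|N$ over $U^\ast$. We thus have a central extension
\[
1\to A\to H\to K\to1.
\]
It follows that $H$ acts on the pair $(U,\cQ)$, through translations on $U$.
Hence it acts on $V$, with $A$ acting through $\psi$.

\begin{thm}\label{irr}
The representation $V$ of $H$ has the following properties.
\begin{enumerate}
\item $\Tr(h,V)=0$ for $h\in H\setminus A$.
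\item $V$ is irreducible. Up to isomorphism, it is the only irreducible
representation of $H$ on which $A$ acts through $\psi$. Moreover, $A$ is the
center of $H$.
\end{enumerate}
\end{thm}

\begin{proof}
1. Let $a\neq0$ be the image of $h$ in $K$. Let $h$ act on
$(U^8,\cQ^{\boxtimes8})$ through the first factor. By (b), it acts on
$V^{\otimes8}$ as $h\otimes1\otimes\dots\otimes1$. Under $f$, its action on
$U^8$ covers the translation of $U^4$ by $(a,0,0,0)$, which has no fixed point.
So $h$ permutes the lines $D_x$ of \eqref{lines} and fixes none of them.
Therefore $\Tr(h,V)\,(\dim V)^7=0$.

2. Let $V'$ be a finite-dimensional representation of $H$ on which $A$ acts
through $\psi$. By 1,
\[
\dim\operatorname{Hom}_H(V',V)
=\frac1{|H|}\sum_{h\in A}\Tr(h^{-1},V')\Tr(h,V)=\frac{\dim V'\cdot\dim V}{N}.
\]
For $V'=V$ this equals $1$, so $V$ is irreducible. For irreducible $V'$ it is
non-zero, so $V'\cong V$. Finally, a central element of $H$ acts on $V$ by a
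non-zero scalar, so it lies in $A$ by 1.
\end{proof}

\subsection{Eigenvalues of Frobenius}

The decomposition \eqref{lines} also gives the description of the Frobenius
eigenvalues found in \cite[\S5.2]{Ta}.

\begin{pr}
Let $k=\F_q$, and let $\alpha$ be an eigenvalue of the geometric Frobenius on
$V$. Then $\alpha/q^{d/2}$ is a root of unity.
\end{pr}

\begin{proof}
The map $f$ is defined over $k$. A finite extension of $k$ does not affect the
assertion, so we may assume that $S\subset U^4(k)$. Then Frobenius preserves
each line $D_x$. For $x\in S$, the restriction of $\cQ^{\boxtimes8}$ to the
fiber over $x$ is geometrically trivial and has finite order, so it comes from
a character of $\operatorname{Gal}(\bar k/k)$ of finite order. This fiber is
isomorphic to $U^4$. By (d), Frobenius therefore acts on $D_x$ by $q^{4d}$
times a root of unity. It remains to note that $\alpha^8$ is an eigenvalue of
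Frobenius on $V^{\otimes8}$.
\end{proof}

\end{document}
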